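\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{On the Cost of Removing Probabilistic Halting
from Quantum Turing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Miyadera and Ohya showed that no algorithm recognizes the quantum
computations whose branches halt simultaneously. We prove that these
computations also cannot replace the others without longer programs,
and we find the required length up to an additive constant. To
reproduce the output of an $n$-qubit program by one that halts at a
definite time, $2n$ qubits are sufficient, and in general necessary,
for any fixed error between $0$ and $1/2$. The length is $(1+1/k)n$
for errors between $1-1/k$ and $1-1/(k+1)$, and it is $n+\log_2 n$
when the task is to approximate a pure state.
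\end{abstract}

\maketitle

Myers \cite{Myers} observed that the branches of a Quantum Turing
Machine (QTM) may finish at different times, so that watching for the
halt can disturb the computation. Ozawa \cite{Ozawa} showed that, for
suitable machines, watching does not change the output statistics,
although the halting time remains random. Bernstein and Vazirani
\cite{BV} instead required all branches to finish together. Miyadera
and Ohya \cite{MO} proved that this requirement is undecidable. They
concluded that probabilistic halting is unavoidable, and suggested that
it may matter for algorithmic complexity. Later work admitted branches
of different durations from the start \cite{GMM} and located
termination problems of quantum programs in the arithmetical hierarchy
\cite{AMPP}.

Undecidability alone, however, does not show that the requirement loses
anything. A program that violates it might always be replaceable by an
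equally short one that obeys it. Both conventions are in use for
quantum Kolmogorov complexity \cite{BDL}: G\'acs \cite{Gacs} collects
the output over all halting times, while M\"uller \cite{M08} demands a
definite time. The closest results known to us favor replaceability.
M\"uller proved that one universal machine preserves definite halting
\cite{M08}, and that an input which halts at one time up to a
sufficiently small error can be repaired \cite{M07}, both at the cost
of a constant number of qubits. For classical strings his complexity
agrees with the classical one up to a constant \cite{M09,Epstein}.
In this letter we ask: {\it how much longer must an arbitrary program
become if it has to halt at a definite time?} We give matching upper
and lower bounds. The cost is unbounded, even if the machine may be
changed and the new program may be chosen by noncomputable means.

We use QTMs with computable amplitudes \cite{BV}, whose tape has data
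slots and working slots. An input of length $n\ge1$ is a state $\sigma$
of $n$ qubits. After each step we test for the final internal state
\cite{Deutsch}. When the test succeeds, the output is the state of the
data slots, whose configurations span a Hilbert space $\cO$. Halting at
step $t$ is thus described by a completely positive map $\Phi_{n,t}$
with finitely many Kraus operators, each a finite matrix computable to
any precision. Listing these operators for all $t$ as $K_1,K_2,\dots$,
we obtain the output
\begin{equation}
\Phi_n(\sigma)=\sum_iK_i\sigma K_i^\dagger,\qquad
\sum_iK_i^\dagger K_i\le1 .\label{kraus}
\end{equation}
Its trace is the halting probability. We say that the machine
{\it halts sharply} on $\sigma$ if $\tr\Phi_{n,t}(\sigma)=1$ for some
$t$. The non-probabilistic halting of \cite{MO} means halting sharply
or never halting. The distance of two states is
$\frac12\|\rho-\rho'\|_1$, and the fidelity of an output $\rho$ with a
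unit vector $\varphi$ is $\langle\varphi|\rho|\varphi\rangle$. Outputs
are not renormalized, so failure to halt lowers the fidelity. We write
$\log$ for $\log_2$.

Our results are the following. In both, $U$ is one fixed QTM, described
below, and $c$ may depend on the machines and the parameters but not on
$n$ or the input.

\medskip\noindent
{\bf Theorem 1.} {\it Let $k\ge1$ be an integer.\\
i) Let $\delta>1-1/k$. For every QTM $M$ there are a QTM $N$ and a
constant $c$ as follows. If $M$ halts with probability one on an input
of length $n$, with output $\rho$, then $N$ halts sharply on some input
of length at most $(1+1/k)n+c$, with output within distance $\delta$ of
$\rho$.\\
ii) Let $\delta<1-1/(k+1)$. For every QTM $N$ there is a constant $c$
as follows. For all large $n$, $U$ halts with probability one on some
input of length $n$, with an output $\rho$ that $N$ cannot produce
within distance $\delta$ by halting sharply on an input shorter than
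$(1+1/k)n-c$. Only $k+1$ halting times occur, and $\rho$ is the uniform
mixture of $k+1$ classical strings.}

\medskip\noindent
{\bf Theorem 2.} {\it Let $0<\varepsilon<\delta<1$.\\
i) For every QTM $M$ there are a QTM $N$ and a constant $c$ as follows.
If the output of $M$ on an input of length $n$ has fidelity at least
$1-\varepsilon$ with $\varphi$, then $N$ halts sharply on some input of
length at most $n+\log n+c$, with fidelity at least $1-\delta$.\\
ii) For every QTM $N$ there is a constant $c$ as follows. For all large
$n$ there is a vector $\varphi$ that $U$ produces with fidelity at
least $1-\varepsilon$ from an input of length $n$, and that $N$ cannot
produce with fidelity at least $1-\delta$ by halting sharply on an
input shorter than $n+\log n-c$.}

\medskip
The case $k=1$ of Theorem 1 says that two branches, as in the examples
of \cite{Myers,MO}, already force the length to double.

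We begin with four preparations. The first two use the standard fact
that a QTM can run a classical computation reversibly and apply the
gates that it prescribes, with a timing that does not depend on the
qubits acted upon \cite{Bennett,BV}. We fix a finite universal gate set
that performs classical reversible operations exactly.

(A) {\it The machine $U$.} On input $|1^e0\rangle$ followed by $r$
qubits, $U$ runs the $e$th classical program on the number $r$. It
executes the instructions that this program prints, each being a gate
or ``halt if this working qubit is $1$''. Suppose that an algorithm,
given $r$, lists two-outcome measurements on $r$ qubits by matrices of
algebraic numbers, one outcome meaning ``halt with this output'' and
the other ``continue''. By compiling the $i$th measurement with error
$\gamma2^{-i}$, a suitable $e$ makes $U$ perform the whole sequence
within any prescribed $\gamma>0$. Tests of the form ``if the input is
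the string $x$, write $y$ and halt'' are performed exactly. The input
length is $n=r+e+1$, and $e$ does not depend on $r$.

(B) {\it Machines that halt sharply.} This coding is due to M\"uller
\cite{M08}. Let $\ell(n)$ be computable and strictly increasing.
Suppose that an algorithm, given $n$, lists channels $\cE_i$ into
$\cO$, by finite algebraic matrices, whose input dimensions satisfy
$\sum_iD_i\le2^{\ell(n)-1}$. It need not announce the end of the list.
Then for each $\gamma>0$ some QTM produces every output of every
$\cE_i$ within $\gamma$, halting sharply on an input of length
$\ell(n)$.

Indeed, the lengths $\ell(n)-\lceil\log D_i\rceil$ satisfy the Kraft
inequality, so prefix-free words of these lengths can be assigned as
the channels appear \cite{Chaitin}. The input is the $i$th word
followed by the input state of $\cE_i$. The machine finds $n$ from the
input length. It compares each listed word with the input from the
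left, stopping at the first mismatch, and so never reads the values of
the remaining qubits. After a match it applies a circuit approximating
$\cE_i$ and halts. The time taken depends only on $n$ and $i$.

(C) {\it Rational matrices.} In (\ref{kraus}), approximate $K_i$ within
$\gamma2^{-i}$ by a complex rational matrix and divide by $1+\gamma$.
The column operator $(K_i)_i$ stays a contraction and changes by at
most $2\gamma$. Every output therefore changes by at most $4\gamma$ in
trace norm. After this replacement, spectral decompositions can be
computed exactly in algebraic numbers.

(D) {\it A constraint on sharp halting.} Fix a QTM $N$ and a length
$\ell$, and put $B_t=\sum_{n\le\ell}\Phi_{n,t}(1)$, where the maps are
those of $N$. Similar operators appear in \cite{Gacs,Epstein}. We have
$\sum_t\tr B_t\le2^{\ell+1}$. If $N$ halts sharply at step $t$ on an
input of length at most $\ell$, its output satisfies $\rho'\le B_t$.
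Compute a finitely supported real rational matrix
$C_t\ge\operatorname{Re}B_t$ with $\tr C_t\le\tr B_t+2^{-t}$, the real
part being taken entrywise. Then
\begin{equation}
\sum_{t\ge1}\tr C_t\le2^{\ell+2},\qquad
\langle v|\rho'|v\rangle\le\langle v|C_t|v\rangle\label{budget}
\end{equation}
for every real vector $v$.

\medskip
We first prove Theorem 1 i). The accumulated trace serves as a clock,
as in \cite{Gacs}, and we cut the computation according to the digits
of its final reading, a device familiar from algorithmic statistics
\cite{GTV}. Put $d=2^n$, take a small rational $\gamma>0$, and apply
(C). Replacing an operator $K$ by $q^2$ copies of $K/q$, we may assume
$\tr K_i^\dagger K_i\le\gamma$. Group consecutive operators into
blocks, ending a block as soon as its sum of $\tr K_i^\dagger K_i$
reaches $\gamma$. The number $G$ of blocks ever completed is at most
$d/\gamma$. The remaining operators contribute at most $\gamma$ to any
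halting probability.

Let $b$ be the least integer with $b^k>d/\gamma$. For $0\le j<k$ and a
multiple $g\le G$ of $b^j$, let $I(j,g)$ consist of the operators in
the blocks whose numbers lie in
$(\,b^{j+1}\lfloor g/b^{j+1}\rfloor,\ g\,]$. For such a set $I$, let
$\Phi_I$ be its part of the sum (\ref{kraus}). Let $P_I$ project onto
the eigenvectors of $\sum_{i\in I}K_i^\dagger K_i$ with eigenvalue at
least $\gamma^2$. Each block has trace at most $2\gamma$, and the
column operator $(K_i(1-P_I))_{i\in I}$ has norm at most $\gamma$.
Hence $\tr P_I\le2b^{j+1}/\gamma$ and, for every state $\sigma$,
\begin{equation}
\|\Phi_I(\sigma)-\Phi_I(P_I\sigma P_I)\|_1\le2\gamma .\label{cut}
\end{equation}
Restrict $\Phi_I$ to the range of $P_I$, if this is nonzero, and
complete it to a channel $\cE_I$ by giving a blank output with the
missing probability. We list $\cE_I$ when block $g$ is completed. For
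each $j$ there are at most $b^{k-j}$ values of $g$, so the input
dimensions sum to at most $2kb^{k+1}/\gamma=O(d^{1+1/k})$.

Now let $M$ halt with probability one on $\sigma$, with output $\rho$.
The $k$ sets $I(j,b^j\lfloor G/b^j\rfloor)$ partition the completed
blocks. For one of them, $\omega=\Phi_I(\sigma)$ has trace at least
$(1-5\gamma)/k$. The output of the approximated machine dominates
$\omega$, so $\|\rho-\omega\|_1\le1-\tr\omega+4\gamma$. The output
$\rho'$ of $\cE_I$ on the normalization of $P_I\sigma P_I$ dominates
$\Phi_I(P_I\sigma P_I)$. By (\ref{cut}) it obeys the same bound. The
distance of $\rho'$ from $\rho$ is thus at most $1-1/k+9\gamma$. For
small $\gamma$, (B) gives the assertion.

\medskip
Next we prove Theorem 1 ii). Choose a rational $\zeta>0$ with
$k/(k+1)-k\zeta>\delta$. Given a large $r$, let $b$ be the largest
integer with $(2+k/\zeta)b^k\le2^r$, and put
$\ell=\lfloor(k+1)\log b\rfloor-2$. The matrices of (D) then satisfy
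$\sum_t\tr C_t\le b^{k+1}$. The following algorithm maintains sets of
strings $S_0,\dots,S_k$ with $|S_j|=b^j$.\\
1) At stage $0$, choose disjoint sets of these sizes.\\
2) At stage $t\ge1$, compute $C_t$. For each $j<k$, if the traces of
the matrices computed since $S_j$ was chosen sum to more than
$\zeta b^{j+1}$, replace $S_j$. The new set consists of unused strings
$y$ with $\langle y|C_{t'}|y\rangle=0$ for all $t'\le t$.\\
3) Whenever a string $y$ enters one of the sets, assign to it an unused
$r$-bit string $x(y)$ and list the test ``if the input is $x(y)$, write
$y$ and halt''.

The set $S_j$ is replaced at most $b^{k-j}/\zeta$ times. At most
$(2+k/\zeta)b^k$ strings are therefore used, and step 3) is always
possible.

From now on let $S_j$ be the final set, chosen at stage $t_j$. In
particular $t_k=0$. Take $y_0\in S_0$. For $i\ge1$, the matrices $C_t$
with $t>\min_{j<i}t_j$ have total trace at most $\zeta b^i$, for
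otherwise another replacement would occur. Hence some $y_i\in S_i$
satisfies
\begin{equation}
\langle y_i|C_t|y_i\rangle\le\zeta\quad
\mbox{for all }t>\min_{j<i}t_j .\label{light}
\end{equation}
By (A), on the input $|1^e0\rangle\sum_i|x(y_i)\rangle/\sqrt{k+1}$ the
machine $U$ halts at one of $k+1$ times. Its output is
$\rho=\sum_i|y_i\rangle\langle y_i|/(k+1)$.

Suppose that $N$ halts sharply at step $t$ on an input of length at
most $\ell$, with output $\rho'$. Let $j$ be least with $t_j<t$. For
$i<j$ we have $\langle y_i|C_t|y_i\rangle=0$ by step 2), and for $i>j$
we have (\ref{light}). By (\ref{budget}) the set $\{y_i:i\ne j\}$ has
probability at most $k\zeta$ in $\rho'$, whereas it has probability
$k/(k+1)$ in $\rho$. The distance thus exceeds $\delta$, even after the
data slots are measured. Since $\ell=(1+1/k)n-O(1)$, Theorem 1 is
proved.

\medskip
We turn to Theorem 2 i). For a pure target one good branch is enough,
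however improbable it is. We select a few subspaces of the ranges of
the $K_i$ so that every target lies near one of them. Fix constants
$F,F'$ and $0<\eta<\sqrt{F'}$ with
\[
1-\delta<u:=(\sqrt{F'}-\eta)^2,\qquad F'<F<1-\varepsilon .
\]
Put $a=\eta^2(F-F')$, and take an integer $h\ge1$ with
$u(a/12)^{1/h}>1-\delta$. Let $d=2^n$ and apply (C) with small
$\gamma$. By linearity, every $\varphi$ in the statement has a pure
input $\psi$ and a finite initial part of the list for which
\begin{equation}
\sum_i|\langle\varphi|K_i\psi\rangle|^2\ge F .\label{fid}
\end{equation}

For each operator $K=K_i$, let $\theta_1>\dots>\theta_q$ be the
distinct positive eigenvalues of $K^\dagger K$, and put
$\theta_{q+1}=0$. Let $P_l$ be the spectral projection for eigenvalues
at least $\theta_l$, with $P_0=0$. Let $Q_l$ project onto the range of
$KP_l$, and put $x_l=\theta_l-\theta_{l+1}$. Then
$K^\dagger K=\sum_{l=1}^qx_lP_l$ and $\tr Q_l=\tr P_l$. This gives a
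computable list of triples $(x,P,Q)$ with $\sum xP\le1$. We claim that
(\ref{fid}) implies
\begin{equation}
\sum_{\|Q\varphi\|^2\ge u}x\,\|P\psi\|^2\ge a .\label{frac}
\end{equation}
Write $w_i=\|K_i\psi\|^2$, and call $i$ good if $w_i>0$ and
$|\langle\varphi|K_i\psi\rangle|^2\ge F'w_i$. Since $\sum w_i\le1$, the
good $w_i$ sum to at least $F-F'$. For good $i$, let $l_0$ be least
with $\|K(1-P_{l_0})\psi\|^2\le\eta^2w_i$, so that $1\le l_0\le q$. For
$l\ge l_0$ we have
$\sqrt{F'w_i}\le(\|Q_l\varphi\|+\eta)\sqrt{w_i}$, that is,
$\|Q_l\varphi\|^2\ge u$. Moreover
\begin{align*}
\sum_{l\ge l_0}x_l\|P_l\psi\|^2
&=\langle\psi|\min(K^\dagger K,\theta_{l_0})|\psi\rangle\\
&\ge\|K(1-P_{l_0-1})\psi\|^2>\eta^2w_i .
\end{align*}
Summing over good $i$ proves (\ref{frac}).

We select triples as they appear, without knowing $\psi$ or $\varphi$.
For this we adapt the matrix Chernoff bound \cite{AW} in its
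derandomized form \cite{WX} to a space of unbounded dimension. Let $R$
be $n$ times an integer constant so large that, for all $n\ge1$,
\[
L:=2+\ln(2Rd^{h+1})\le au^hR/4 .
\]
Split each triple into copies that share its weight $x$, so that
$p:=Rx\le1$. Put $T=P\otimes Q^{\otimes h}$. Let $s=1$ for a selected
triple and $s=0$ otherwise. Summing over the triples treated so far,
define
\begin{gather*}
Y=\sum(s-2p)P,\qquad X=\sum(p/2-s)T,\\
Z=\tr e^Y+\tr(e^X-1-X).
\end{gather*}
The operator $X$ has finite rank, both terms of $Z$ are nonnegative,
and initially $Z=d$.

Suppose that the next $s$ were $1$ with probability $p$. Since $P$ and
$T$ are projections, the inequalities
\[
e^{-2p}(1+(e-1)p)\le1,\quad e^{p/2}(1-(1-e^{-1})p)\le1
\]
show that $e^{(s-2p)P}$ and $e^{(p/2-s)T}$ have expectation at most
the identity. Apply the Golden--Thompson inequality
$\tr e^{H+H'}\le\tr(e^He^{H'})$ on a finite-dimensional space
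containing all supports so far. It shows that neither $\tr e^Y$ nor
$\tr(e^X-1)$ increases in expectation. The expected increase of
$-\tr X$ is $(p/2)\tr T\le(p/2)d^h\tr P$. Hence some value of $s$
increases $Z$ by strictly less than $pd^h\tr P$. We find such a value
by numerical approximation and choose it.

Since $\sum p\tr P\le Rd$, we always have $Z\le2Rd^{h+1}$. As
$e^\lambda-1-\lambda\ge e^\lambda/2$ for $\lambda\ge2$, it follows that
$X\le L$ and $Y\le L$. Thus, at every stage,
\begin{equation}
\sum sP\le3R,\qquad \sum sT\ge\frac R2\sum xT-L .\label{sparse}
\end{equation}
Evaluate these inequalities in $\psi$ and
$\psi\otimes\varphi^{\otimes h}$, respectively. With (\ref{frac}) they
give
\[
\sum s\|P\psi\|^2\le3R,\quad
\sum s\|P\psi\|^2\|Q\varphi\|^{2h}\ge\frac{au^hR}4 .
\]
Some selected triple therefore has
$\|Q\varphi\|^2\ge u(a/12)^{1/h}>1-\delta$, and $\|Q\varphi\|^2$ is the
fidelity of the state $Q\varphi/\|Q\varphi\|$ with $\varphi$. Taking
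the trace of the first inequality in (\ref{sparse}), we see that the
selected $Q$ have total rank at most $3Rd=O(n2^n)$. We apply (B), with
small $\gamma$, to the inclusions of their ranges into $\cO$, and the
assertion follows.

\medskip
It remains to prove Theorem 2 ii). The machine will spread its halting
over weak measurements of $m=\Theta(n)$ nested subspaces. When $N$
comes close to producing the vectors of one subspace, the machine
abandons it. This wastes only a fraction of order $1/m$ of the halting
probability, so each input dimension can be reused about $m$ times,
while $N$ has to pay every time.

Choose a rational $\eta>0$ with $4\eta^2<1-\delta$. Choose an integer
$A$, and then a rational $0<\mu\le1$, with
\begin{equation}
\sqrt{1-e^{-A}}-A\sqrt\mu>\sqrt{1-\varepsilon}.\label{par}
\end{equation}
Put $f=\mu/4$ and fix an integer $b\ge25/(\eta^2f)$. Given a large $r$,
let $m$ be the largest integer with $b^{2m+1}\le2^r$, and set
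\begin{gather*}
d_j=b^{m+j}\quad(0\le j\le m+1),\qquad d=d_{m+1},\\
\kappa=A/m,\qquad\Lambda=\mu m,\qquad D=\Lambda d/(8b).
\end{gather*}
Let $\ell$ be the largest integer with $2^{\ell+2}\le\eta^2D$. Then
$\ell=r+\log r-O(1)$.

In the construction all subspaces are real. Let $V_t$ be spanned by the
eigenvectors of $C_t$ with eigenvalue above $\eta^2$. By
(\ref{budget}), $\sum_t\dim V_t\le D$, so at most $D$ of these spaces
are nonzero. We say that a space {\it avoids} $V$ if each of its unit
vectors has a projection of norm at most $\eta$ on $V$. Suppose that
the line of a real unit vector $\varphi$ avoids every $V_t$. Splitting
$\varphi$ along $V_t$ and its complement and using (\ref{budget}), we
get
\begin{equation}
\langle\varphi|\rho'|\varphi\rangle\le(\eta+\eta)^2<1-\delta
\label{miss}
\end{equation}
for every output $\rho'$ that $N$ gives by halting sharply on an input
of length at most $\ell$. It suffices to make $U$ produce such a
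vector.

We need the following fact.

($*$) {\it Let $v\ge d_0$ be an integer. A space $E$ of finite
dimension $v'\ge25v/\eta^2$ has a $v$-dimensional subspace that avoids
any given $D$ or fewer spaces of dimension at most $v$.}

A real $\alpha\times\beta$ standard Gaussian matrix with
$\alpha\ge\beta$ has largest singular value below
$\sqrt\alpha+\sqrt\beta+\tau$ and smallest singular value above
$\sqrt\alpha-\sqrt\beta-\tau$, each with probability at least
$1-e^{-\tau^2/2}$ \cite{DS}. Take a Gaussian map from $\mathbb R^v$ to
$E$, and let $\tau=\sqrt v$. The projection of $E$ on any one of the
given spaces is a contraction of rank at most $v$. Its composition with
the Gaussian map thus has norm at most that of a $v\times v$ standard
Gaussian matrix. Except with probability $(D+1)e^{-v/2}$, every unit
vector in the range therefore has projections of norm below
$3\sqrt v/(\sqrt{v'}-2\sqrt v)<\eta$. This probability is less than one
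for large $m$, because $D\le mb^{2m}$ and $v\ge b^m$. This proves
($*$). The inequalities are strict, so for algebraic data an algebraic
subspace can be found by search.

Our algorithm keeps a chain of {\it open} input subspaces
$E_{m+1}\supset E_m\supset\dots\supset E_j$, a positive operator $W$
that records the waste, and a real isometry $J$ from the input space
into $\cO$. Initially $W=0$, and only $E_{m+1}$ is open, being the span
of $d$ basis strings. To {\it close} a space is to remove it from the
chain and add the projection onto it, as it then stands, to $W$. With
$E_j$ always denoting the last space of the chain, the algorithm
repeats step 1) followed by the first applicable one of steps 2)--4).\\
1) Compress $W$ to $E_j$ and {\it discard} the span of the eigenvectors
with eigenvalue above $\Lambda$. That is, replace every open space by
the orthogonal complement of this span in it.\\
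2) If $j\le m$ and $\dim E_j<fd_j$, close $E_j$.\\
3) If $j>1$, open a space $E_{j-1}\subset E_j$ of dimension $d_{j-1}$
such that $JE_{j-1}$ avoids all $V_t$ computed so far. When $j=m+1$,
first redefine $J$ to have range orthogonal to all these $V_t$. With
$P$ the projection onto $E_{j-1}$, list the measurement
\[
\mbox{halt: }\sqrt\kappa\,JP,\qquad\mbox{continue: }1-gP,
\]
where $g=1-\sqrt{1-\kappa}\le\kappa$.\\
4) If $j=1$, compute further $V_t$ until a nonzero one appears. Then
close every open $E_i$ with $i\le m$ and $d_{i-1}<\dim V_t$.

Step 1) is modeled on Cuculescu's stopping projections \cite{Cuc}. We
first check that the input space is never used up. At any moment let
$z$ be the total dimension discarded. The discarded eigenvectors can be
taken orthonormal, and $W$ only grows, so $\Lambda z\le\tr W$. One use
of step 4) adds at most $2b\dim V_t$ to $\tr W$, since the $d_i$ are
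geometric. A space closed in step 2) has lost more than $d_j/2$
dimensions, so it adds at most $2f$ times the dimension discarded while
it was open. At most $m$ spaces other than $E_{m+1}$ are open at a
time. Hence
\[
\Lambda z\le\tr W\le2bD+2fmz=\Lambda d/4+\Lambda z/2 .
\]
It follows that $z\le d/2$, and $\dim E_{m+1}\ge d/2\ge d_m$.

Step 3) is therefore possible when $j=m+1$. For $j\le m$, the space
$JE_j$ avoids all $V_t$ computed before $E_j$ was opened. Those
computed since have dimension at most $d_{j-1}$, or they would have
closed $E_j$. As $\dim E_j\ge fd_j\ge25d_{j-1}/\eta^2$, fact ($*$)
supplies $E_{j-1}$.

Each use of step 2) requires a dimension discarded while the space was
open, so there are finitely many such uses. Step 4) is completed at
most $D$ times. The algorithm thus ends by waiting forever in step 4),
with $E_m,\dots,E_1$ all open. One more application of ($*$), with
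$v=d_0$, gives a unit vector $\psi\in E_1$ such that the line of
$\varphi=J\psi$ avoids every $V_t$. By the last use of step 1),
$\langle\psi|W|\psi\rangle\le\Lambda$.

We finally run the listed measurements on $\psi$. Let
$P_1,P_2,\dots$ be their projections. The $m$ measurements of the
spaces that remain open use the final $J$ and satisfy $P_i\psi=\psi$.
Every other $P_i$ is the sum of a projection added to $W$ and a
projection onto discarded vectors, and these vectors are orthogonal to
$\psi$. Therefore
\begin{equation}
\sum_{i\ \rm closed}\|P_i\psi\|^2=\langle\psi|W|\psi\rangle\le\Lambda.
\label{waste}
\end{equation}
We bound the disturbance in the manner of a quantum union bound
\cite{Gao}. Write the unnormalized vector that continues after $i$
measurements as $\alpha_i\psi+\xi_i$. Here
$\alpha_i=(1-\kappa)^{\nu/2}$, and $\nu$ counts those of the first $i$
measurements whose spaces remain open. For such a space
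$\xi_i=(1-gP_i)\xi_{i-1}$, and the norm does not grow. For a closed
space,
\[
\xi_i=(1-P_i)\xi_{i-1}+(1-g)P_i\xi_{i-1}-g\alpha_{i-1}P_i\psi .
\]
Orthogonality and the convexity of the squared norm give
$\|\xi_i\|^2\le\|\xi_{i-1}\|^2+g\|P_i\psi\|^2$. By (\ref{waste}),
$\|\xi_i\|^2\le\kappa\Lambda=A\mu$ for all $i$.

At the measurements of the $m$ open spaces, the amplitudes for halting
with output $\varphi$ are thus $\sqrt\kappa(1-\kappa)^{\nu/2}$, for
$0\le\nu<m$, each up to an error of at most $\sqrt{\kappa A\mu}$. By
the triangle inequality in $\mathbb R^m$, the square root of the
fidelity is at least
\[
\sqrt{1-(1-\kappa)^m}-\sqrt{m\kappa A\mu}
\ge\sqrt{1-e^{-A}}-A\sqrt\mu .
\]
By (\ref{par}) and (A), $U$ attains fidelity at least $1-\varepsilon$
on the input $|1^e0\rangle\psi$, of length $n=r+e+1$. Together with
(\ref{miss}) and $\ell=n+\log n-O(1)$, this proves Theorem 2.

\medskip
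We have found, up to additive constants, the program length that is
lost by insisting on a definite halting time. For general outputs the
bounds match at every error in $(0,1)$ except the jump points
$1/2,2/3,3/4,\dots$, which we leave open. The theorem of Miyadera and
Ohya can be recovered from Theorem 1 ii). A test for probabilistic
halting, applied to their two-branch machines, would tell whether a
program ever prints another instruction. A machine could then collect
the finite list of instructions used above, perform it, and halt at one
time, with no increase of the input length. Our bounds thus supply a
proof of their conclusion that probabilistic halting cannot be avoided.
They also show that the choice of halting convention changes quantum
Kolmogorov complexity by more than a constant: in the worst case by a
logarithmic term for pure states, and by a factor of two for mixed
states.

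\end{document}
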